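\documentclass[reqno]{amsart}

\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coh}{Coh}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}

\title[Bogomolov--Gieseker type inequality via projection to the plane]
{The stronger Bogomolov--Gieseker type inequality on quintic threefolds via projection to the plane}
\author{Claude}
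\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Xu's Bogomolov--Gieseker type inequality on smooth quintic threefolds, including the range in which it is due to Li. We project a hyperplane section onto $\PP^2$ and apply Riemann--Roch to a direct image. The proof for sheaves needs neither tilt-stability nor a Clifford-type inequality, and the statement for tilt-stable objects follows formally.

The bounds obtained, on quintic threefolds and on quintic surfaces, are slightly stronger than Xu's.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\mathbb C$. Semistability imposes the following constraint on the Chern character of a sheaf.

\begin{theorem}[Bogomolov--Gieseker inequality \cite{Bog79,Gie79}]\label{thm:BG}
A torsion-free $H$-slope-semistable sheaf $E$ on a polarized smooth projective variety $(Z,H)$ of dimension $n\geq 2$ satisfies
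\[
H^{n-2}\Delta(E)\geq 0,\qquad\text{where } \Delta(E)\coloneqq \ch_1(E)^2-2\rk(E)\ch_2(E).
\]
\end{theorem}

For $E$ of nonzero rank, put
\[
\mu(E)\coloneqq\frac{H^{n-1}\ch_1(E)}{H^n\rk(E)},\qquad
\xi(E)\coloneqq\frac{H^{n-2}\ch_2(E)}{H^n\rk(E)},\qquad
\delta(E)\coloneqq\tfrac12\mu(E)-\xi(E).
\]
In his study of the Gepner point, Toda \cite{Tod17} conjectured that stable sheaves of slope $-\frac12$ on a quintic threefold have $\xi<-0.02639\cdots$. Building on Li's inequality \cite[Theorem 5.5]{Li19}, Xu proved this in the following form.

\begin{theorem}[{\cite[Theorem 1.3 and Section 4.3]{Xu25}}]\label{thm:Xu}
Let $X\subset\PP^4$ be a smooth quintic threefold with hyperplane class $H$. Let $F$ be a torsion-free slope-semistable sheaf, or a $\nu_{\alpha,0,H}$-tilt-stable object of $\Coh^{0,H}(X)$ for some $\alpha>0$. If $t\coloneqq|\mu(F)|\leq 1$, then
\[
\xi(F)\leq
\begin{cases}
-\frac12t & \text{for } t\in[0,\frac14];\\[.3ex]
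\frac12t-\frac14 & \text{for } t\in[\frac14,\frac5{13}]\cup[\frac8{13},\frac34];\\[.3ex]
-\frac3{20}t & \text{for } t\in[\frac5{13},\frac6{13}];\\[.3ex]
\frac12t-\frac3{10} & \text{for } t\in[\frac6{13},\frac7{13}];\\[.3ex]
\frac{23}{20}t-\frac{13}{20} & \text{for } t\in[\frac7{13},\frac8{13}];\\[.3ex]
\frac32t-1 & \text{for } t\in[\frac34,1].
\end{cases}
\]
\end{theorem}

The purpose of this paper is to give a simpler proof. Define $g_0,g\colon[0,1]\to\mathbb R$ to be symmetric under $t\mapsto 1-t$, and given on $[0,\frac12]$ by
\begin{equation}\label{eq:g}
g_0(t)=\max\Bigl\{\min\bigl\{t,\tfrac14\bigr\},\ \min\bigl\{\tfrac{13t}{20},\tfrac3{10}\bigr\}\Bigr\},\qquad
g(t)=\max\Bigl\{\min\bigl\{t,\tfrac{1+t}5\bigr\},\ \min\bigl\{\tfrac{7t}{10},\tfrac3{10}\bigr\}\Bigr\}.
\end{equation}
The bound in Theorem \ref{thm:Xu} equals $\frac t2-g_0(t)$, and $g\geq g_0$. Hence Theorem \ref{thm:Xu} is contained in the next statement.

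\begin{theorem}[See Theorem \ref{thm:threefold} and Corollary \ref{cor:tilt}]\label{thm:main}
Let $X\subset\PP^4$ be a smooth quintic threefold. Let $F$ be a torsion-free slope-semistable sheaf, or a $\nu_{\alpha,0,H}$-tilt-semistable object of nonzero rank for some $\alpha>0$. If $|\mu(F)|\leq1$, then
\begin{equation}\label{eq:main}
\xi(F)\leq\tfrac12|\mu(F)|-g(|\mu(F)|).
\end{equation}
\end{theorem}

We deduce it from an inequality on surfaces, which also implies \cite[Theorem 1.4]{Xu25}.

\begin{theorem}[See Section \ref{sec:surface}]\label{thm:surface}
Let $E$ be a torsion-free slope-semistable sheaf of slope $t\in(0,1)$ on a smooth quintic surface $S\subset\PP^3$. Then:
\begin{enumerate}[\upshape(a)]
\item $\delta(E)\geq\frac15\bigl(1+\min\{t,1-t\}\bigr)$;
\item $\delta(E)\geq\frac3{10}$ if $\frac3{10}\leq t\leq\frac7{10}$.
\end{enumerate}
\end{theorem}

Our starting point is a linear projection $\pi\colon S\to\PP^2$. On the Galois closure of $\pi$, the bundle $\pi_*E$ acquires a filtration by pullbacks of $E,E(-1),\dots,E(-4)$. This bounds the degrees of its subsheaves, and Riemann--Roch on $\PP^2$ then bounds $\chi(E)$. Part (a) is this bound for $E$, and part (b) comes from the bound for $E\otimes E^\vee$. To reach the threefold, we take a worst counterexample and control its restriction to a hyperplane section by an elementary modification.

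The proof in \cite{Xu25} uses tilt-stability to restrict twice, down to a plane quintic curve. It then applies the Clifford-type inequality of Feyzbakhsh and Li \cite{FL21}, which is itself proved by wall-crossing. For $t\notin[\frac5{13},\frac8{13}]$ it quotes \cite{Li19}, which needs another Clifford-type inequality, on curves of type $(2,2,5)$. None of these results is used here. More recently, Wang \cite[Appendices B and E.3]{Wan26} used modifications of sheaves and a Clifford bound on plane quintics to obtain \eqref{eq:main} with $\min\{t,\frac18+\frac25t,\frac27\}$ in place of $g(t)$ on $[0,\frac12]$. That bound is weaker than Theorem \ref{thm:Xu} near $t=\frac14$ and $t=\frac12$. Theorem \ref{thm:Xu} is an input to the construction of a Gepner-type stability condition proposed in \cite{OAI26}.

Several of our ingredients adapt known ideas. Restricting an extremal counterexample to a star-shaped bound is the strategy of \cite{Li19,Kos20,Xu25}. The slope interval in Lemma \ref{lem:restriction} is essentially that of \cite[Lemma 4.1]{Xu25}, which extends \cite{Fey22}. We derive it by the method of elementary modifications of Bogomolov and Langer \cite[Theorem 5.2]{Lan04}; compare \cite[Lemma B.1]{Wan26}. The filtration in Lemma \ref{lem:subsheaf} is an elementary analogue of the filtration of a fibre product by graphs in \cite[Section 4]{Li26}. Bounding a discriminant through $\chi(E\otimes E^\vee)$ goes back to Mukai \cite{Muk84} and Dr\'ezet--Le Potier \cite{DLP85}.

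\section{Preliminaries}

From now on, $X$ is a smooth quintic threefold, $S$ is a smooth quintic surface, and $H$ is the hyperplane class.

\subsection{Stability: notation and conventions}\label{sec:notation}

A \emph{semistable sheaf} is a nonzero torsion-free slope-semistable sheaf, and HN stands for Harder--Narasimhan. For an object $E$ on $S$ or $X$, with $n=2$ or $3$ respectively, write
\[
v(E)=\bigl(\rk(E),d(E),e(E)\bigr)\coloneqq\bigl(\rk(E),\tfrac15H^{n-1}\ch_1(E),\tfrac15H^{n-2}\ch_2(E)\bigr)\in\ZZ\times\tfrac15\ZZ\times\tfrac1{10}\ZZ.
\]
If $\rk(E)\neq0$, put $p(E)\coloneqq(\mu(E),\xi(E))=(d(E),e(E))/\rk(E)$. Given a filtration of a sheaf $E$ with torsion-free factors, $p(E)$ and $\delta(E)$ are the rank-weighted averages of their values on the factors.

Theorem \ref{thm:BG} and the Hodge index theorem show that a semistable sheaf satisfies
\begin{equation}\label{eq:BG}
\xi\leq\tfrac12\mu^2,\qquad\text{equivalently}\qquad\delta\geq\tfrac12\mu(1-\mu).
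\end{equation}
We also use three textbook facts.
\begin{enumerate}[(S1)]
\item The pullback of a semistable bundle under a finite surjective morphism of normal projective varieties is semistable for the pulled-back polarization \cite[Lemma 3.2.2]{HL10}.
\item A tensor product of semistable bundles is semistable \cite[Theorem 3.1.4]{HL10}.
\item The restriction of a torsion-free sheaf to a general hyperplane section is torsion-free \cite[Corollary 1.1.14]{HL10}. Such a restriction from $X$ preserves $\mu$, $\xi$ and $\delta$.
\end{enumerate}

The rest of this subsection is needed only for Corollary \ref{cor:tilt}. The abelian category $\Coh^{0,H}(X)\subset\mathrm D^b(X)$ is generated under extensions by torsion sheaves, semistable sheaves of positive slope, and the shifts $E[1]$ of semistable sheaves of slope $\leq0$. Its objects have $d\geq0$. For $\alpha>0$, set
\[
\nu_\alpha=\nu_{\alpha,0,H}\coloneqq\frac{e-\alpha\rk}{d},
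\]
with $\nu_\alpha=+\infty$ when $d=0$. An object $F\in\Coh^{0,H}(X)$ is \emph{$\nu_\alpha$-semistable} if $\nu_\alpha(A)\leq\nu_\alpha(F/A)$ for all subobjects $0\neq A\subsetneq F$, and \emph{stable} if these inequalities are strict. We use two basic properties, valid on any smooth projective threefold; see \cite{BMT14} and \cite[Appendix B and Lemma 2.7]{BMS16}.
\begin{enumerate}[(T1)]
\item Objects of $\Coh^{0,H}(X)$ have HN filtrations with respect to $\nu_\alpha$.
\item If $F$ has nonzero rank and is $\nu_\alpha$-semistable for all $\alpha\gg0$, then either $F$ is a semistable sheaf, or $\cH^{-1}(F)$ is a semistable sheaf and $\cH^0(F)$ is supported in dimension $\leq1$.
\end{enumerate}

\subsection{Useful formulas}

We have $K_S=H$ and $\chi(\cO_S)=5$. So for a sheaf $E$ of positive rank on $S$, Riemann--Roch reads
\begin{equation}\label{eq:RR}
\chi(E)=\ch_2(E)-\tfrac12H\ch_1(E)+5\rk(E)=5\rk(E)\bigl(1-\delta(E)\bigr).
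\end{equation}
For a sheaf $B$ on $\PP^2$ it gives
\begin{equation}\label{eq:RRplane}
\chi(B)-\chi(B(-1))=\deg B+\rk B.
\end{equation}
On $S$ and on $X$ we have $\xi(E(1))=\xi(E)+\mu(E)+\frac12$, and therefore
\begin{equation}\label{eq:twist}
\delta(E(1))=-\tfrac12\mu(E)-\xi(E).
\end{equation}

\begin{lemma}\label{lem:dual}
If $E$ is a semistable sheaf on $S$ or $X$, then $E^\vee(1)$ is a reflexive semistable sheaf of slope $1-\mu(E)$, and $\delta(E^\vee(1))=\delta(E^{\vee\vee})\leq\delta(E)$.
\end{lemma}

\begin{proof}
Dualizing and twisting preserve semistability. As $E^{\vee\vee}/E$ is supported in codimension $\geq2$, we have $\mu(E^{\vee\vee})=\mu(E)$ and $\xi(E^{\vee\vee})\geq\xi(E)$. A reflexive sheaf is locally free outside codimension $3$, so $\xi(E^\vee)=\xi(E^{\vee\vee})$. Now apply \eqref{eq:twist} to $E^\vee$.
\end{proof}

\section{Euler characteristic bound by projection to the plane}\label{sec:plane}

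Choose coordinates $[x_0:x_1:x_2:w]$ on $\PP^3$ with $[0:0:0:1]\notin S$. Then $S$ has an equation
\[
P=w^5+a_1w^4+\dots+a_5,
\]
where $a_i$ is a form of degree $i$ in $x_0,x_1,x_2$. Forgetting $w$ defines a finite flat morphism $\pi\colon S\to\PP^2$ with $\pi^*\cO(1)=\cO_S(1)$ and $\pi_*\cO_S=\bigoplus_{j=0}^4\cO(-j)$.

Throughout this section, $E$ is a semistable vector bundle on $S$ of rank $r$ and slope $t$. The bundle $\pi_*E$ has rank $5r$ and degree $H\ch_1(E)+r\deg\pi_*\cO_S=5rt-10r$.

\begin{lemma}\label{lem:subsheaf}
For every subsheaf $G\subset\pi_*E$ and every $c\in\mathbb R$,
\[
\deg G+c\rk G\leq r\sum_{j=0}^4\max\{0,\,t-j+c\}.
\]
\end{lemma}

\begin{proof}
Let $q\colon Y\to\PP^2$ be the normalization of $\PP^2$ in a splitting field of $P$, viewed as a polynomial in $w/x_0$ over $\mathbb C(\PP^2)$. Polarize $Y$ by $\cO_Y(1)=q^*\cO(1)$. Since $P$ is monic and $Y$ is normal,
\[
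P=\prod_{j=0}^4(w-w_j)\qquad\text{with } w_j\in H^0(Y,\cO_Y(1)).
\]
The root $w_j$ defines a finite surjective morphism $\sigma_j=[x_0:x_1:x_2:w_j]\colon Y\to S$ with $\pi\sigma_j=q$. By (S1), $\sigma_j^*E$ is semistable. Its slope is $t$, because our normalization of $\mu$ is invariant under finite pullback.

The scheme $T=Y\times_{\PP^2}S$ is the divisor $\prod_j(w-w_j)=0$ in the total space of $\cO_Y(1)$. Let $I_j\subset\cO_T$ be the ideal generated by $u_j=\prod_{i<j}(w-w_i)$, so that $\cO_T=I_0\supset\dots\supset I_5=0$. Locally over $Y$, the elements $u_0,\dots,u_4$ form an $\cO_Y$-basis of $\cO_T$, and $(w-w_j)u_j=u_{j+1}$. As $u_j$ has degree $j$, it follows that $I_j/I_{j+1}\cong\cO_{\Gamma_j}(-j)$, where $\Gamma_j=\{w=w_j\}$ is the graph of $\sigma_j$. Tensor this filtration with the pullback of $E$ and push it forward along the finite morphism $T\to Y$. We obtain a filtration of $q^*\pi_*E$ with factors
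\[
(\sigma_j^*E)(-j),\qquad j=0,\dots,4.
\]

The morphism $q$ is flat, since a normal surface is Cohen--Macaulay. Hence $q^*G\subset q^*\pi_*E$ inherits a filtration with factors $G_j\subset(\sigma_j^*E)(-j)$. Each nonzero $G_j$ has rank at most $r$ and slope at most $t-j$. Thus
\[
\deg G+c\rk G=\sum_{G_j\neq0}\rk(G_j)\bigl(\mu(G_j)+c\bigr)\leq r\sum_{j=0}^4\max\{0,\,t-j+c\}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:chi}
The bundle $E$ satisfies the following bounds.
\begin{enumerate}[\upshape(a)]
\item If $0<t\leq\frac12$, then $\chi(E)\leq(4-t)r$.
\item If $t=0$, then $\chi(E)\leq3r+h^0(E)+h^0(E^\vee)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Cut the HN filtration of $\pi_*E$ at slope $-2$. This gives an exact sequence of torsion-free sheaves
\[
0\to G\to\pi_*E\to Q\to0,
\]
where the HN slopes of $G$ are $>-2$ and those of $Q$ are $\leq-2$. We allow $G$ or $Q$ to be zero.

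By Serre duality, $h^2(G(k))=\dim\Hom(G,\cO(-3-k))=0$ for $k\geq-1$. Hence
\begin{equation}\label{eq:G}
\chi(G(k))\leq h^0(G(k))\leq h^0(E(k))\qquad\text{for } k\geq-1.
\end{equation}
Next, $h^0(Q(1))=0$, and $H^2(Q(1))$ is a quotient of $H^2(S,E(1))\cong H^0(S,E^\vee)^*$. So $\chi(Q(1))\leq h^0(E^\vee)$. By \eqref{eq:RRplane},
\[
\chi(Q(1))-\chi(Q)=\deg Q+2\rk Q=5rt-(\deg G+2\rk G).
\]
Since $\chi(E)=\chi(G)+\chi(Q)$, we conclude that
\begin{equation}\label{eq:E}
\chi(E)\leq\chi(G)+(\deg G+2\rk G)-5rt+h^0(E^\vee).
\end{equation}

(a) Semistability gives $h^0(E^\vee)=h^0(E(-1))=0$. By \eqref{eq:RRplane} and \eqref{eq:G} with $k=-1$, we have $\chi(G)\leq\deg G+\rk G$. Now \eqref{eq:E} and Lemma \ref{lem:subsheaf} with $c=\frac32$ give
\[
\chi(E)\leq2\bigl(\deg G+\tfrac32\rk G\bigr)-5rt\leq2r\bigl((t+\tfrac32)+(t+\tfrac12)\bigr)-5rt=(4-t)r.
\]

(b) By \eqref{eq:G} with $k=0$, we have $\chi(G)\leq h^0(E)$. By Lemma \ref{lem:subsheaf} with $c=2$, we have $\deg G+2\rk G\leq3r$. Substitute both into \eqref{eq:E}.
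\end{proof}

\section{Bogomolov--Gieseker type inequalities on quintic surfaces and threefolds}

On $X$, our aim is to show that every semistable sheaf $E$ of slope in $[0,1]$ satisfies
\begin{equation}\label{eq:goal}
\delta(E)\geq g(\mu(E)).
\end{equation}

\subsection{Lemmas: restriction and reduction}

\begin{definition}
A semistable sheaf $F$ on $X$ of slope $x\in(0,1)$ is \emph{extremal} if every semistable sheaf $E$ on $X$ with $\rk E\leq\rk F$ and slope $t\in[0,1]$ satisfies
\[
\delta(E)\geq\delta(F)\cdot\min\Bigl\{\frac tx,\frac{1-t}{1-x}\Bigr\}.
\]
\end{definition}

\begin{lemma}[Restriction]\label{lem:restriction}
Let $F$ be extremal of slope $x$, and put $\delta=\delta(F)$. For a general hyperplane section $\iota\colon S\hookrightarrow X$, all HN slopes of $F|_S$ lie in $[a,b]$, where
\[
a=\min\Bigl\{x,\,1-\frac\delta x\Bigr\},\qquad b=\max\Bigl\{x,\,\frac\delta{1-x}\Bigr\}.
\]
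\end{lemma}

\begin{proof}
In the $(\mu,\xi)$-plane, consider the points
\[
p_-=p(F(-1))=\bigl(x-1,\tfrac{1-x}2-\delta\bigr),\qquad o=(0,0),\qquad p_+=p(F)=\bigl(x,\tfrac x2-\delta\bigr).
\]
The segments $p_-o$, $op_+$ and $p_-p_+$ have gradients $\frac\delta{1-x}-\frac12$, $\frac12-\frac\delta x$ and $x-\frac12$, respectively. Let $\ell_+$ be the line through $p_+$ of gradient $a-\frac12$, and $\ell_-$ the line through $p_-$ of gradient $b-\frac12$. Let $\Omega$ be the convex region of points on or below both lines. By the choice of $a$ and $b$, it contains $p_-$, $o$ and $p_+$.

Let $E$ be a semistable sheaf with $\rk E\leq\rk F$ and slope $t\in[x-1,x]$. If $t\geq0$, extremality gives $\xi(E)\leq(\frac12-\frac\delta x)t$. If $t\leq0$, extremality applied to $E(1)$, together with \eqref{eq:twist}, gives $\xi(E)\leq(\frac\delta{1-x}-\frac12)t$. So $p(E)$ lies on or below one of the segments $op_+$ and $p_-o$. In particular, $p(E)\in\Omega$.

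For general $S$, the surface $S$ is smooth and $F|_S$ is torsion-free of slope $x\in[a,b]$. It therefore suffices to show that $\mu(K)\leq b$ and $\mu(Q)\geq a$ for every exact sequence $0\to K\to F|_S\to Q\to0$ of nonzero torsion-free sheaves on $S$. Set $F'=\ker(F\to\iota_*Q)$. Then
\[
F(-1)\subset F'\subset F,\qquad F/F'\cong\iota_*Q,\qquad F'/F(-1)\cong\iota_*K.
\]
As $F'\subset F$, the HN slopes of $F'$ are at most $x$. They are at least $x-1$, because the map from $F(-1)$ to the last HN factor of $F'$ is generically surjective. By the previous paragraph, $\Omega$ contains $p(E)$ for each HN factor $E$ of $F'$. By convexity, $p(F')\in\Omega$.

Grothendieck--Riemann--Roch gives $v(\iota_*B)=\rk(B)\cdot(0,1,\mu(B)-\frac12)$ for $B=K,Q$. Hence
\[
p(F')=p_+-\frac{\rk Q}{\rk F}\bigl(1,\mu(Q)-\tfrac12\bigr)=p_-+\frac{\rk K}{\rk F}\bigl(1,\mu(K)-\tfrac12\bigr).
\]
This point is on or below $\ell_+$, so $\mu(Q)\geq a$. It is on or below $\ell_-$, so $\mu(K)\leq b$.
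\end{proof}

The function $g(t)/t$ is nonincreasing on $(0,1]$. On $(0,\frac12]$ this is clear from \eqref{eq:g}, and on $[\frac12,1]$ the function $g$ is itself nonincreasing. Since $g$ is symmetric, it follows that
\begin{equation}\label{eq:star}
g(t)\geq g(x)\cdot\min\Bigl\{\frac tx,\frac{1-t}{1-x}\Bigr\}\qquad\text{for } x\in(0,1),\ t\in[0,1].
\end{equation}

\begin{lemma}[Reduction]\label{lem:reduction}
If \eqref{eq:goal} fails for some semistable sheaf on $X$ of slope in $[0,1]$, then it fails for an extremal sheaf of slope in $(0,\frac12]$.
\end{lemma}

\begin{proof}
Let $R$ be the rank of a counterexample. By \eqref{eq:BG}, every counterexample has $0<\mu<1$ and $0<\delta<\frac3{10}$. So $v$ takes finitely many values on the counterexamples of rank at most $R$. Among these, choose $F$ for which $\lambda=\delta(F)/g(\mu(F))\in(0,1)$ is least. By Lemma \ref{lem:dual}, we may replace $F$ by $F^\vee(1)$ if necessary and assume $\mu(F)\leq\frac12$. Every semistable sheaf $E$ of rank at most $R$ and slope in $[0,1]$ satisfies $\delta(E)\geq\lambda g(\mu(E))$. By \eqref{eq:star}, $F$ is extremal.
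\end{proof}

\subsection{The inequality on quintic surfaces}\label{sec:surface}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
The sheaf $E$ has a filtration whose factors are torsion-free and slope-stable of slope $t$, so we may assume that $E$ is stable. By Lemma \ref{lem:dual}, we may replace $E$ by $E^{\vee\vee}$ or $E^\vee(1)$. Thus we may assume that $E$ is a stable vector bundle with $t\leq\frac12$. Let $r$ be its rank.

(a) By \eqref{eq:RR} and Proposition \ref{prop:chi}(a), we have $\delta(E)=1-\frac{\chi(E)}{5r}\geq\frac{1+t}5$.

(b) If $r=1$, Proposition \ref{prop:chi}(a) forces the integer $\chi(E)$ to be at most $3$, so $\delta(E)\geq\frac25$.

Suppose $r\geq2$. By (S2), the self-dual bundle $E\otimes E^\vee$ is semistable of slope $0$. It has $h^0=1$, since $E$ is stable. So \eqref{eq:RR} and Proposition \ref{prop:chi}(b) give
\[
5r^2-\Delta(E)=\chi(E\otimes E^\vee)\leq3r^2+2.
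\]
The Hodge index theorem gives $\ch_1(E)^2\leq5r^2t^2$, and our assumption on $t$ gives $t(1-t)\geq\frac{21}{100}>\frac15$. Therefore
\[
2r^2-2\leq\Delta(E)\leq5r^2\bigl(t^2-2\xi(E)\bigr)=10r^2\delta(E)-5r^2t(1-t)<10r^2\delta(E)-r^2.
\]
Thus $10r\delta(E)>3r-\frac2r\geq3r-1$. But $10r\delta(E)=10r-2\chi(E)$ is an integer, so it is at least $3r$.
\end{proof}

\subsection{The inequality on quintic threefolds}

\begin{theorem}\label{thm:threefold}
Every semistable sheaf $F$ on $X$ with $|\mu(F)|\leq1$ satisfies \eqref{eq:main}.
\end{theorem}

\begin{proof}
For $\mu(F)\geq0$, the claim is \eqref{eq:goal} for $F$. For $\mu(F)\leq0$, it is \eqref{eq:goal} for $F(1)$, by \eqref{eq:twist} and the symmetry of $g$.

Suppose that \eqref{eq:goal} fails. Lemma \ref{lem:reduction} provides an extremal sheaf $F$ of slope $x\in(0,\frac12]$ with $\delta\coloneqq\delta(F)<g(x)\leq\frac3{10}$. Let $E_i$ be the HN factors of its restriction to a general hyperplane section. Their slopes lie in the interval $[a,b]$ of Lemma \ref{lem:restriction}, and $(x,\delta)$ is the rank-weighted average of the pairs $(\mu(E_i),\delta(E_i))$.

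If $x\leq\frac25$, then $g(x)=\min\{x,\frac{1+x}5\}$. From $\delta<x$ we get $a>0$, and from $\delta<\frac3{10}$ we get $b<\frac12$. Theorem \ref{thm:surface}(a) gives $\delta(E_i)\geq\frac15(1+\mu(E_i))$ for all $i$. Averaging yields $\delta\geq\frac{1+x}5\geq g(x)$, a contradiction.

If $\frac25\leq x\leq\frac12$, then $g(x)=\min\{\frac{7x}{10},\frac3{10}\}$. From $\delta<\frac{7x}{10}$ we get $a>\frac3{10}$, and from $\delta<\frac3{10}$ we get $b<\frac35$. Theorem \ref{thm:surface}(b) gives $\delta(E_i)\geq\frac3{10}$ for all $i$. Averaging yields $\delta\geq\frac3{10}$, again a contradiction.
\end{proof}

It remains to pass from sheaves to tilt-semistable objects. The induction below is a variant of the usual reduction to the large volume limit; compare \cite{BMT14,Li19}.

\begin{corollary}\label{cor:tilt}
Let $F\in\Coh^{0,H}(X)$ have nonzero rank and be $\nu_\alpha$-semistable for some $\alpha>0$. If $|\mu(F)|\leq1$, then $F$ satisfies \eqref{eq:main}.
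\end{corollary}

\begin{proof}
Set $f(t)=\frac t2-g(t)$ for $0\leq t\leq1$ and $f(t)=\frac12t^2$ for $t\geq1$. Then $f(t)/t$ is nondecreasing on $(0,\infty)$. By Theorem \ref{thm:threefold} and \eqref{eq:BG}, every semistable sheaf satisfies $\xi\leq f(|\mu|)$. We prove this inequality for all $\alpha>0$ and all $\nu_\alpha$-semistable $F$ of nonzero rank, by induction on $d(F)\in\frac15\ZZ_{\geq0}$.

Suppose first that $F$ is $\nu_{\alpha'}$-semistable for all $\alpha'>\alpha$; this is automatic if $d(F)=0$. By (T2), either $F$ is a semistable sheaf, or $\cH^{-1}(F)$ is a semistable sheaf of slope $\mu(F)$ with $\xi(F)\leq\xi(\cH^{-1}(F))$. In both cases the inequality holds.

Otherwise $d(F)>0$, and $F$ is not $\nu_{\alpha'}$-semistable for some $\alpha'>\alpha$. Let $A$ and $B$ be its first and last HN factors for $\nu_{\alpha'}$, given by (T1). We have $d(A)>0$, or else $A$ would destabilize $F$ for $\nu_\alpha$. So all HN factors have finite tilt slope, and $0<d(A),d(B)<d(F)$. Moreover,
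\[
\nu_{\alpha'}(A)>\nu_{\alpha'}(F)>\nu_{\alpha'}(B),\qquad\nu_\alpha(A)\leq\nu_\alpha(F)\leq\nu_\alpha(B).
\]
It follows that both
\[
\frac{\rk}d=\frac{\nu_\alpha-\nu_{\alpha'}}{\alpha'-\alpha}\qquad\text{and}\qquad\frac ed=\nu_\alpha+\alpha\,\frac{\rk}d
\]
increase strictly along $A,F,B$. Put $C=B$ if $\rk F>0$, and $C=A$ if $\rk F<0$. Then $\rk C$ has the same sign as $\rk F$, and $0<|\mu(C)|<|\mu(F)|$. As $\xi/|\mu|$ equals $e/d$ times the sign of the rank, the induction hypothesis for $C$ gives
\[
\frac{\xi(F)}{|\mu(F)|}<\frac{\xi(C)}{|\mu(C)|}\leq\frac{f(|\mu(C)|)}{|\mu(C)|}\leq\frac{f(|\mu(F)|)}{|\mu(F)|}.\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{thm:main}, and hence of Theorem \ref{thm:Xu}.

\begin{remark}
We have $g>g_0$ exactly on $(\frac14,\frac6{13})\cup(\frac7{13},\frac34)$. At slope $-\frac12$ both functions give $\xi\leq-\frac1{20}$, that is, $H\Delta(F)\geq\frac74\rk(F)^2$. This implies Toda's inequality. We do not claim that $g$ is optimal.
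\end{remark}

\end{document}
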